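\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathsf g}
\newcommand{\h}{\mathsf h}
\newcommand{\sL}{\mathsf L}
\newcommand{\bb}{\mathsf b}
\newcommand{\sS}{\mathsf s}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Interacting quantum fields whose commutators\\ are carried by the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every space-time dimension $d\geq3$, we construct scalar quantum fields with nontrivial scattering that satisfy the Wightman axioms in the nonlocal form given to them by Soloviev. The metric is positive, Poincar\'e covariance is exact, the vacuum is unique, and there is a mass gap. The test functions have compact support in momentum space, and the commutators are analytic functionals carried by the closed light cone. The fields are obtained from a high-temperature Euclidean Gibbs measure, which is not required to be reflection positive. Its states of negative norm and of complex mass are removed, one energy interval after another, by arbitrarily small interactions of increasing range.
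\end{abstract}

\section{Introduction}\label{s1}

A quantum field of unrestricted growth in momentum space has to be smeared with functions from $S^0$, the Fourier transform of $C_0^\infty$. These functions are entire, so local commutativity loses its meaning. Soloviev~\cite{Sol99} replaced it by \emph{asymptotic commutativity}, which asks that the closed light cone be a carrier cone of the commutator. Roughly speaking, the commutator must decrease faster than any exponential in spacelike directions. He showed that the PCT and spin--statistics theorems survive, and in~\cite{Sol06} he related the condition to Steinmann's scattering theory~\cite{St}. The underlying theory of carrier cones was developed in~\cite{Sol95,Sol97} and extended to Fourier transforms of hyperfunctions by Smirnov~\cite{AIM,Sm}.

A main reason for giving up strict locality has always been the hope of obtaining an interacting theory in four dimensions~\cite{Ef}. As far as we know, however, all four-dimensional examples of asymptotically commuting fields have been built from generalized free fields, as in~\cite{SS}, and none is known to scatter. We prove that these axioms do admit interaction.

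\begin{thm}\label{t1}
Let $d\geq3$. There are a Hilbert space, a strongly continuous unitary representation of the connected Poincar\'e group of $\R^d$ on it, an invariant unit vector $\Omega$, and Hermitian scalar fields $\varphi_1,\ldots,\varphi_4$ over $S^0(\R^d)$ with the following properties.
\begin{enumerate}
\item The fields are covariant and generate from $\Omega$ a dense domain $D$. The translation invariant vectors are the multiples of $\Omega$, and the rest of the energy-momentum spectrum lies in $\{p^0>0,\ p^2\geq m_0^2\}$ for some $m_0>0$.
\item For all $\Phi,\Psi\in D$ and $\alpha>1$, the functional $\langle\Phi,[\varphi_i(x),\varphi_j(x')]\Psi\rangle\in S^{\prime0}_\alpha(\R^{2d})$ is carried by the cone $\{(x,x'):(x-x')^2\geq0\}$.
\item The spectrum contains isolated hyperboloids of masses $m_1<m_2<m_3<m_4$, and $\varphi_i$ creates a particle of mass $m_i$. There are an incoming Haag--Ruelle state of particles $1,2$ and an outgoing state of particles $3,4$ such that $\langle\Psi^{\rm out}_{34},\Psi^{\rm in}_{12}\rangle\neq0$.
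\end{enumerate}
\end{thm}

We recall the notion used in Statement~2.

\begin{defn}\label{d1}
Let $\alpha>1$ and let $K\subset\R^k$ be a closed cone. The space $S^0_\alpha(K)$ is the inductive limit, over $A,B>0$ and conic neighborhoods $U$ of $K$, of the Banach spaces of entire functions satisfying
\[
|f(x+iy)|\leq C\exp\bigl(-|x/A|^{1/\alpha}+B\operatorname{dist}(x,U)+B|y|\bigr).
\]
A functional on $S^0_\alpha(\R^k)$ is \emph{carried} by $K$ if it extends continuously to $S^0_\alpha(K)$.
\end{defn}

We shall use Soloviev's theorem that the intersection of any family of carrier cones is a carrier cone (see~\cite{Sol95} and Sec.~2 of~\cite{Sol99}). Statement~2 is the axiom of~\cite[Definition~1]{Sol99}. By Theorem~1 of~\cite{Sm}, its content does not change if the commutator is regarded as the Fourier transform of a hyperfunction.

Theorem~\ref{t1} gives no bound on the growth of the fields in momentum space, so it does not settle the existence problem for local fields. We also do not claim asymptotic completeness, and the theory may contain further particles.

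Nontrivial scattering in four dimensions has been obtained before under other weakenings of the axioms: with weak locality in place of locality~\cite{BW}, with an indefinite metric~\cite{AG}, and with fields localized in wedges~\cite{GL}. The closest models are those of Efimov~\cite{Ef}, whose vertices are entire functions. They are unitary in every order of perturbation theory~\cite{AE,CT}, but resummation produces poles of negative residue or complex mass~\cite{Sh,BLM}. Most of our work consists in removing such ghosts. Subtracting a ghost pole from one propagator is an old idea~\cite{Re}. Here the ghosts must disappear from all correlation functions at once.

Several tools are borrowed. The multiplicative basis of Section~\ref{s2} follows Malyshev and Minlos~\cite{MM}. Section~\ref{s3} combines the geometric proof of the Hunziker--van Winter--Zhislin theorem with the theory of spectral points of positive type~\cite{VM,LMM,AJT}. The decoupling argument of Section~\ref{s4} is modeled on Spencer's treatment of the Bethe--Salpeter kernel~\cite{Sp}. The exponential interpolation in Lemma~\ref{l8} comes from feedback stabilization~\cite{YBL}.

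In Section~\ref{s2}, we introduce the Euclidean models and state Theorem~\ref{t2}, which says that the energy up to which a model is free of ghosts can be raised by one unit at an arbitrarily small cost. It is proved in Sections~\ref{s3}--\ref{s5}. In Section~\ref{s6}, we pass to Minkowski space, and in Section~\ref{s7}, we choose an initial model and compute its scattering.

\section{Euclidean models}\label{s2}

We write $x=(x^0,\mathbf x)$, denote translations by $\tau_x$, $\tau_t$, $\tau_{\mathbf a}$, and denote the reflection of $x^0$ by $\theta$. Let $\xi$ be Gaussian white noise on $\R^d$ whose real components form countably many copies of every irreducible representation of $O(d)$. Its law $\nu$ is invariant under all Euclidean motions.

An \emph{observable} is a bounded function of finitely many components of $\xi$ restricted to a specified compact set, its support. We set $A(x)=\tau_xA$. A \emph{multiplet} is a finite column of real observables, supported in a ball about $0$, that transforms under $O(d)$ by an orthogonal representation $\rho$. We set $\vartheta=\rho(\theta)$. By the Peter--Weyl theorem, every real observable supported in such a ball is a bounded $L^2$-limit of components of multiplets supported there.

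A \emph{potential} is a formal integral $V=\int V_\gamma\,d\gamma$ of observables. Let $X_\gamma$ be the set of unit lattice cubes covering the support of $V_\gamma$. The term $V_\gamma$ \emph{crosses} the plane $x^0=t$, $t\in\Z$, if $X_\gamma$ has cubes on both sides of it. Let $\ell_\gamma$ be the number of planes crossed, and put
\[
\|V\|_\kappa=\sup_c\int_{X_\gamma\ni c}e^{\beta|X_\gamma|+\kappa\ell_\gamma}\|V_\gamma\|_\infty\,d\gamma .
\]
The absolute constants $\beta$ and $\epsilon_0$ are fixed in Lemma~\ref{l1}. An \emph{interaction} is a real potential whose terms are permuted by Euclidean motions in a measure preserving way. It is \emph{small} if $\|V\|_{10}<\epsilon_0$. It has \emph{finite range} if the supports of its terms have bounded diameter and only finitely many components of $\xi$ occur.

If $\|V\|_0<2\epsilon_0$, the normalized measures $e^V\nu$, formed with the terms supported in a bounded region, converge on observables to a limit $\langle\cdot\rangle$ that does not depend on the exhaustion. This is the usual high-temperature expansion, recalled in the proof of Lemma~\ref{l1}. For an interaction, the limit is therefore Euclidean invariant. A semicolon denotes covariance. For a multiplet $A$, let
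\[
G(x)=\langle A;A(x)^T\rangle,\qquad
\mathsf G(z,\p)=\vartheta\int e^{zx^0+i\p\mathbf x}G(x)\,dx,\qquad \g(z)=\mathsf G(z,0).
\]
We shall see that $\g$ is holomorphic for $|\re z|<10$ if $V$ is small.

\begin{defn}\label{d2}
Suppose that the functions $\g$ of all multiplets continue meromorphically to $\{0<\re z<E\}\setminus[10,\infty)$. A point $z_0$ of this strip is \emph{regular} if it has a neighborhood in which all of them are holomorphic or, for real $z_0$, have the form
\begin{equation}\label{reg}
\int\frac{d\Sigma(\omega)}{\omega-z}+\text{a holomorphic function}
\end{equation}
with a nonnegative matrix measure $\Sigma$. If all points of the strip are regular, $V$ is \emph{regular below $E$}.
\end{defn}

The irregular points are the masses of the ghosts.

\begin{thm}\label{t2}
Let $V$ be a small interaction of finite range that is regular below $E\geq15$. For any $\kappa<E$ and $\epsilon>0$, there is an interaction $W$ of finite range such that $\|W\|_\kappa<\epsilon$ and $V+W$ is small and regular below $E+1$.
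\end{thm}

We need a basis in which different Gibbs measures can be compared. Fix an even integer $R\geq2$ and let $\Lambda_k$ be the slab $|x^0-kR|\leq R/2$. A \emph{site} is a cube of $\Lambda_k$ together with its mirror image in the middle plane of $\Lambda_k$. For a site $c$, let $\cH_c$ be the space of functions of mean zero in $L^2(\nu_c)$. Let $\cH_X=\bigotimes_{c\in X}\cH_c$, and let $\cH$ be the orthogonal sum of the $\cH_X$ over all nonempty finite sets of sites in $\Lambda_0$. The corresponding spaces of the other slabs are identified with $\cH$ by translation. Let $\cH^1\subset\cH$ be the Banach space with norm $\sum_X\|x_X\|$. The \emph{Schur norm} of a block matrix is the supremum of the row and column sums of the norms of its blocks, with integrals in place of sums for continuous indices.

\begin{lem}\label{l1}
There are $\beta$ and $\epsilon_0$, independent of $R$, such that every complex potential with $\|V\|_0<2\epsilon_0$ determines maps $U$ from product vectors of $\cH_X$, $X\subset\Lambda_k$, to functions of $\xi|_{\Lambda_k}$ with the following properties.
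\begin{enumerate}
\item If $V$ is real, $U$ extends to a unitary map of $\cH$ onto the functions of $\xi|_{\Lambda_k}$ that are square integrable and of mean zero for $\langle\cdot\rangle$. If $V$ is an interaction, $U$ commutes with $\theta$ and with translations by $R\Z\times\Z^{d-1}$.
\item There are bounded kernels $k_Z$, vanishing if $Z$ lies in one slab, with $\sum_{Z\ni c}4^{|Z|}\|k_Z\|_\infty\leq1/4$. For $X$ and $Y$ in different slabs, the form $\langle Ux\,Uy\rangle$ on $\cH_X\times\cH_Y$ has the kernel $\cC_{XY}=\sum\bigotimes_ik_{Z_i}$, where the sum is over the partitions $\{Z_i\}$ of $X\cup Y$.
\item For observables $A_1,\ldots,A_n$ and two different slabs, the form $\langle Ux\,A_1(x_1)\cdots A_n(x_n)\,Uy\rangle$ on $\C\oplus\cH$, where $U1=1$, is bounded uniformly in the slabs and the $x_i$. For a multiplet $A$, the matrices $\mathcal D_{X,y}=\langle U(\cdot);A(y)^T\rangle$ and $G(x,y)=\langle A(x);A(y)^T\rangle$ have finite Schur norm. For real $V$, the centered observables supported in the slab are dense in $\cH^1$.
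\item These kernels are holomorphic in $V$, with uniform bounds. They are the limits of their finite volume versions, with summable majorants.
\item If $V$ is real and no term has cubes both below and above $\Lambda_k$, the two sides of $\Lambda_k$ are conditionally independent given $\xi|_{\Lambda_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a function $t$ of finite sets of sites $(a,\delta)$-small if $\sum_{Y\ni c}e^{a|Y|}|t(Y)|\leq\delta$ for all $c$. For such $t$ with $a\geq1\geq\delta$, we use two standard estimates~\cite{KP}. First, the sum of $\prod|t(Y_i)|$ over connected families with union $Y$ is $(a-1,\delta)$-small. Second, the logarithm of the sum of $\prod t(Y_i)$ over disjoint families is $\sum_Y\psi_Y$, where $\psi_Y$ is a power series in the $t(Y')$, $Y'\subset Y$, with an $(a-1,\delta)$-small majorant. Below, $\beta'$ stands for $\beta$ minus an absolute constant. We work in finite volume; the majorants then give Statement~4.

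Order the sites of each slab lexicographically by spatial position and distance from the middle plane. Let $\varrho_c$ be the density, relative to $\nu_c$, of the noise at $c$ conditioned on the earlier sites of its slab. Collect the terms of $V$ by their sets of sites, expand $\prod(1+(e^{V_X}-1))$, and integrate over all the remaining sites. The two estimates express the marginal density as $\exp\sum\psi_Y$, and the terms with $c\notin Y$ cancel in $\varrho_c$. Hence $\varrho_c-1$ has norm $O(\epsilon_0)$ in the Banach algebra of sums $\sum_{Y\ni c}F_Y$, with $F_Y$ depending on the sites of $Y$, normed by $\sum e^{\beta'|Y|}\|F_Y\|_\infty$. Put $a=\sqrt{\varrho_c}$ and
\[
U_cx=\frac1a\Bigl(x-(1+a)\frac{\int ax\,d\nu_c}{1+\int a\,d\nu_c}\Bigr),\qquad U\bigotimes x_c=\prod U_cx_c .
\]
The bracket is the reflection of $L^2(\nu_c)$ that takes $1$ to $-a$. For real $V$, therefore, $U_c$ maps $\cH_c$ isometrically onto the functions of conditional mean zero. Integrating over the sites from last to first proves Statement~1 in finite volume.

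Let $x_c$ have mean zero and $\|x_c\|_{L^1}\leq1$. Then $U_cx_c=x_c+\sum_{Y\ni c}(F_Yx_c+F'_Y)$, where both sums are $O(\epsilon_0)$ in the above algebra. Expand $\langle\prod_c(1+U_cx_c)\rangle$, with $c$ running over all slabs, in these corrections and in the $e^{V_X}-1$. A site outside the chosen sets contributes $1$, and a site inside costs at most a factor $2$. The logarithm of the expectation is thus $\sum\psi_Y$ with a $(\beta',O(\epsilon_0))$-small majorant. Let $k_Z$ be its part that is linear in each $x_c$, $c\in Z$, and independent of the others. A bounded multilinear form on $L^1$-spaces has a bounded kernel, and Cauchy's estimate gives $\|k_Z\|_\infty\leq2^{|Z|}\sum_{Y\supset Z}\sup|\psi_Y|$. The expectation is $1$ if only one slab is involved. This proves Statement~2 for large $\beta$ and small $\epsilon_0$.

Now keep $U$ fixed and add $\sum s_iA_i(x_i)$ to $V$, with $|s_i|\,\|A_i\|_\infty e^{\beta'|Y_i|}\leq\epsilon_0/n$, where $Y_i$ is the set of sites of $A_i(x_i)$. Only the $\psi_Y$ with $Y\supset Y_i$ depend on $s_i$. Differentiating at $s=0$ gives the bounds of Statement~3. In particular, a function $F_Y$ has $\cH^1$-norm at most $Ce^{\beta'|Y|}\|F_Y\|_\infty$. So the expansion of $Ux$ in local functions converges in $\cH^1$ for a bounded product vector $x$, which proves density. Finally, Parseval's identity for an observable in $\Lambda_k$ passes to infinite volume by dominated convergence. So does the identity that expresses $\langle A;B\rangle$, for $A$ and $B$ on opposite sides, through their projections on $\Lambda_k$. This gives Statements~1 and~5.
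\end{proof}

Each block of a contributing partition meets both $X$ and $Y$. Hence
\begin{equation}\label{schur}
\sum_Y2^{|X|+|Y|}\|\cC_{XY}\|\leq2^{-|X|}\bigl((5/4)^{|X|}-1\bigr)\leq1/4,
\end{equation}
where $Y$ runs over the sets in all slabs other than that of $X$. We write $\cC_{kl}$ for the part of $\cC$ between $\Lambda_k$ and $\Lambda_l$, and set $\cC_{kk}=1$.

Decay in time will always be obtained as follows. Multiply each term of a small interaction by $v_t$ for every plane $t$ that it crosses. Lemma~\ref{l1} applies for $|v_t|\leq e^{10}$, and the correlations across a plane vanish when its $v_t$ is zero. The Schwarz lemma then gives a factor $e^{-10}$ per plane at $v=1$. Thus $\|\cC_{kl}\|\leq Ce^{-10R|k-l|}$. By rotation invariance, we also get $\int e^{a|x|}|G(x)|\,dx<\infty$ for $a<10$.

Rotation invariance and analytic continuation give
\begin{equation}\label{cov}
\mathsf G(z,\p)=\Xi\,\g\bigl(\sqrt{z^2-\p^2}\bigr)\,\Xi ,
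\end{equation}
where $\Xi^{-1}$ represents the complex rotation in the $(x^0,\p)$-plane taking $(\sqrt{z^2-\p^2},0)$ to $(z,i\p)$. The matrix $\Xi$ is Hermitian for real $z>|\p|$, so (\ref{cov}) preserves the form~(\ref{reg}). The singularity at $z^2=\p^2$ is removable, since a complex rotation brings such a point close to the origin. Note also that $|\re\sqrt{z^2-\p^2}|\leq|\re z|$.

\section{The transfer operator}\label{s3}

In this section, we show that the first ghosts above a regular region are isolated. We begin with a general remark on operator functions.

Put $\bb^\#(z)=\bb(\bar z)^*$, and let $\sL=\sL^\#$ be a bounded operator function holomorphic near $z_0$ and $\bar z_0$. For nonreal $z_0$, we call $\sL$ \emph{definite} at $z_0$ if $\sL(z_0)$ is invertible. For real $z_0$, we require
\begin{equation}\label{def}
-(x,\sL'(z_0)x)+C\|\sL(z_0)x\|^2\geq c\|x\|^2
\end{equation}
with some $c,C>0$. Equivalently, $-(x_n,\sL'x_n)$ has a positive lower limit whenever $\|x_n\|=1$ and $\sL x_n\to0$. Definiteness survives small changes of $\sL(z_0)$ and $\sL'(z_0)$. It is invariant under holomorphic congruence, and in particular under taking the Schur complement of an invertible block.

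\begin{lem}\label{l2}
If $\sL$ is definite at a real point, then $\|\sL(z)^{-1}\|\leq C/|\im z|$ in a disc around it, and $\bb^\#\sL^{-1}\bb$ has the form~$(\ref{reg})$ there for every holomorphic $\bb$ with finite-dimensional domain. The disc and $C$ can be kept under uniformly small holomorphic perturbations of $\sL$ that preserve $\sL=\sL^\#$. If $(\ref{def})$ holds only after a form of finite rank is added, then $\sL(z)$ is Fredholm at the nonreal points of such a disc.
\end{lem}

\begin{proof}
With $y=\im z$, we have $-y^{-1}\im\sL(z)+C\sL(z)^*\sL(z)\geq c/2$ in a disc. Hence $\sL(z)$ and its adjoint are bounded below by a multiple of $|y|$. In the last case of the lemma, this holds on a subspace of finite codimension. In the definite case, $y^{-1}\im\sL^{-1}\geq\frac c2\sL^{-1*}\sL^{-1}-C$. Since $\bb(\bar z)-\bb(z)=O(y)$, it follows that $y^{-1}\im(\bb^\#\sL^{-1}\bb)$ is bounded below. Herglotz's theorem and the reflection principle give~(\ref{reg}).
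\end{proof}

Let $V$ be a small interaction of finite range, and let $R$ exceed all $\ell_\gamma$. We identify $\cH$ with $U\cH$ and let $\mathbb E$ be the centered conditional expectation given $\xi|_{\Lambda_0}$. By Statement~5 of Lemma~\ref{l1} and translation invariance, $T_t=\mathbb E\tau_t$ is a contraction semigroup on $\cH$. Let $J$ be the unitary involution induced by $\theta$, and put $[x,y]=(x,Jy)$. Then $T_t^*=JT_tJ$. The operator $T=T_R=\cC_{01}$ has norm at most $1/4$ and spectral radius at most $e^{-10R}$. Let $T^{[D]}$ be obtained from $T$ by keeping only the $k_Z$ of spatial diameter at most $D$. Then $T^{[D]}\to T$ in Schur norm.

The lattice translations decompose $\cH$ into fibers $\cH_\p$, and $x\in\cH^1$ has the components $x_\p=\sum_{\mathbf a}e^{i\p\mathbf a}\tau_{\mathbf a}x$. The approximation by $T^{[D]}$ shows that the fibers $T_\p$ are norm continuous in $\p$. The components of observables are dense in every fiber and continuous in $\p$. It follows that the contractions $T_t$ and all spatial translations act, strongly continuously, in every fiber. Thus $\cH_\p$ is the orthogonal sum of the spaces $\cH(\q)$ of spatial momentum $\q\in\p+2\pi\Z^{d-1}$.

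Choose $t_0\geq0$ so that $\tau_{t_0}A$ is supported in $x^0\geq-R/2$, and let $a(z)$ be the component in $\cH(\q)$ of $R^{-1/2}\int_{t_0}^{t_0+R}e^{zt}\mathbb E\tau_tA\,dt$. Splitting the time integral into steps of length $R$ gives
\begin{equation}\label{res}
\mathsf G(z,\q)=[a(\bar z),(1-e^{zR}T)^{-1}a(z)]+\text{a function holomorphic for }\re z>0 .
\end{equation}
This formula also holds for arbitrary observables, with $\langle\theta A;B(x)\rangle$ in place of $\vartheta G(x)$.

A \emph{Weyl sequence} at $z$ is a sequence of unit vectors with $(1-e^{zR}T)x_n\to0$. We call $T$ \emph{definite} at $z$ if $e^{zR}>0$ and $\liminf[x_n,x_n]>0$ for every Weyl sequence at $z$. We call it \emph{essentially definite} if this holds for weakly null sequences. ``Below $E$'' means at all $z$ with $\re z<E$.

We use the local spectral function of Langer, Markus, and Matsaev~\cite{LMM}. It gives the following. If $T$ is definite below $E$ and $E'<E$, there is a $[\cdot,\cdot]$-selfadjoint projection $\Pi$ in the double commutant of $T$ on whose range $[\cdot,\cdot]$ is equivalent to the scalar product. The spectrum of $T$ on the range lies in $[e^{-RE'},\infty)$, and its spectral radius on the kernel is at most $e^{-RE'}$. Decomposing each factor by $\Pi$, we see that a tensor product of two or more such operators $T$ is definite below $E+10$.

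\begin{lem}\label{l3}
The interaction $V$ is regular below $E$ if and only if $T$ is definite below $E$. In this case the following hold.
\begin{enumerate}
\item Every $T_\p$ is definite below $E$ and essentially definite below $E+10$.
\item The functions $\g$ are meromorphic in $\{0<\re z<E+10\}\setminus[10,\infty)$, and the irregular points do not accumulate in $\re z<E+10$.
\item Let $0\neq x\in\cH(\q)$ and $T_tx=e^{-tz_0}x$, with $\re z_0<E+10$. Unless $\sqrt{z_0^2-\q^2}$ is irregular, $z_0$ is real and $[x,x]>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $T$ is definite below $E$. Slowly varying spatial cutoffs turn a Weyl sequence of $T_\p$ into one of $T$ with the same limiting values of $[x_n,x_n]$. Hence $T_\p$ is definite below $E$.

Let $x_n$ be a weakly null Weyl sequence of $T_\p$. The blocks $\cC_{XY}$ are compact. So (\ref{schur}) shows that every component of $x_n$ tends to zero, and that the part with $|X|>N$ has norm at most $C2^{-N}+o(1)$. After the cutoff, we have a Weyl sequence in $\cH$ whose weight on sets of bounded diameter tends to zero. A set with $|X|\leq N$ has a spatial distance in $[D,10D]$ for at most $N^2$ of the scales $D=20^j$. Among any $N^2/\epsilon$ such scales, there is therefore one for which these sets have weight at most $\epsilon$. After passing to a subsequence and changing $x_n$ by $o(1)$, we may thus assume that $x_n$ lives on sets consisting of at least two clusters of diameter less than $D_n$, at mutual distances greater than $10D_n$, where $D_n\to\infty$.

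Consider all sets consisting of $l\geq2$ clusters of diameter less than $3D_n$ at distances greater than $8D_n$. Listing the clusters in all orders, with the factor $l!^{-1/2}$, defines an isometry $j_n$ from the corresponding subspace into $\bigoplus_{l\geq2}\cH^{\otimes l}$. It preserves $[\cdot,\cdot]$, and Statement~2 of Lemma~\ref{l1} gives
\[
j_nT^{[D_n]}x_n=\bigoplus\nolimits_l\bigl(T^{[D_n]}\bigr)^{\otimes l}\,j_nx_n .
\]
So $j_nx_n$ is a Weyl sequence of $\bigoplus_{l\geq2}T^{\otimes l}$, which is definite below $E+10$. This proves Statement~1.

Let $\Gamma=[0,\infty)+(2\pi i/R)\Z$. For $\re z<E+10$ and $z\notin\Gamma$, the operator $1-e^{zR}T_\p$ is now Fredholm, so its inverse is meromorphic. A Weyl sequence splits into its weak limit and a weakly null remainder. Hence, at a point where $T_\p$ is not definite, either $e^{zR}$ is not positive and there is an eigenvector, or there is an eigenvector with $[x,x]\leq0$.

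We check, as in~\cite{AJT}, that such eigenvalues cannot accumulate at $\zeta_0>e^{-R(E+10)}$. Eigenvectors of this kind for $N$ distinct eigenvalues near $\zeta_0$ in the closed upper half-plane span an invariant subspace $L$ on which $[x,x]\leq0$. By essential definiteness, $\|(T_\p-\zeta_0)x\|\geq c\|x\|$ on a subspace of $L$ of codimension at most $n_0$, where $c$ and $n_0$ do not depend on $L$. Fix $\zeta_1$ in the resolvent set within $c/8$ of $\zeta_0$. If the eigenvalues are also within $c/8$ of $\zeta_0$, comparison with the singular values gives
\[
(c/4)^N\geq|\det(T_\p-\zeta_1)|_L|\geq c'(c/2)^{N-n_0}.
\]
Thus $N$ is bounded.

Now use (\ref{res}) and (\ref{cov}) for $\p=0$ and for a small $\p\neq0$. The nonreal rays of $\Gamma$ give two disjoint families of arcs in the argument of $\g$, and $\g$ is holomorphic near the imaginary axis. The two continuations therefore combine into a function meromorphic off the real axis. By Lemma~\ref{l2}, applied to $J(e^{-zR}-T_\p)$, a point $z$ is regular if $T_\p$ is definite at $\sqrt{z^2+\p^2}$ and this number is not on a nonreal ray. This proves Statement~2, and also that $V$ is regular below $E$.

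For Statement~3, let $r$ be small, put $M(z)=R^{-1/2}\int_0^Re^{zt}T_t\,dt$, and consider on $\cH(\q)$ the operator
\[
\Theta=-\frac1{2\pi i}\oint_{|z-z_0|=r}\bigl(r^2-(z-z_0)^2\bigr)^2M(z)^2(1-e^{zR}T)^{-1}dz .
\]
The circle can meet $\Gamma$ only at the definite points $z_0\pm r$, so the integral converges in norm. We have $\Theta x=r^4x$. By (\ref{res}), the matrix elements of $\Theta$ between observables of the slab are the corresponding contour integrals of $\mathsf G$, and these integrals are continuous under approximation by multiplets. If $z_0$ is nonreal, they vanish by~(\ref{cov}). Then $\Theta=0$, which is impossible. If $z_0$ is real, (\ref{reg}) gives $[y,\Theta y]\geq0$ for all $y$. Hence $[x,x]\geq0$, and equality would imply $\Theta x=0$ by the Cauchy--Schwarz inequality.

Conversely, let $V$ be regular below $E$. Suppose that $T$ is definite below $E_0$, which is true for $E_0=10$, and let $\re z<\min(E,E_0+10)$. On the kernel of $1-e^{zR}T_\p$, the operators $e^{zt+i\p\mathbf a}T_t\tau_{\mathbf a}$ represent a torus. The Fourier components of a vector $x$ in this kernel are joint eigenvectors with energy and momentum
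\begin{equation}\label{alias}
(z+2\pi in/R,\ \p+\mathbf k),\qquad n\in\Z,\quad\mathbf k\in2\pi\Z^{d-1}.
\end{equation}
By Statement~3 for $E_0$, $x\neq0$ implies $e^{zR}>0$ and $[x,x]>0$. So every $T_\p$ is definite at $z$. By continuity in $\p$ and compactness, so is $T$. Induction completes the proof.
\end{proof}

\section{Perturbations of long range}\label{s4}

In this section and the next, $V$ is a small interaction of finite range that is regular below $E\geq14$, and $E-1\leq\kappa<E$. We keep $R$ fixed and add an interaction $W$ of arbitrary range with $\|W\|_\kappa$ small. The main example is
\[
V_f=\frac12\iint O(x)^Tf(y-x)\,O(y)\,dx\,dy ,
\]
where $O$ is a multiplet and the real matrix kernel $f$ satisfies $f(gx)=\rho(g)f(x)\rho(g)^{-1}$ and $f(-x)=f(x)^T$. We have $\|V_f\|_\kappa\leq C\|f\|_\kappa$, where $\|f\|_\kappa=\int e^{\kappa|x^0|}|f(x)|\,dx$. We shall show that, up to small errors, $V_f$ acts at energies below $\kappa+10$ only through the geometric series in
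\[
\h(z)=\int e^{zx^0}f(x)\,dx\ \vartheta .
\]
The errors are controlled by $\|f\|_\kappa$ alone, however large $\h$ may be for $\re z>\kappa$.

Take the kernels of Lemma~\ref{l1} for $V+W$ and a multiplet $A$. By~(\ref{schur}), $\cC$ is invertible in Schur norm. Put
\[
\cK=\cC^{-1},\qquad b=\cK\mathcal D,\qquad\sigma=G-\mathcal D^T\cK\mathcal D,\qquad
M=\begin{pmatrix}-\cK&b\\ b^T&\sigma\end{pmatrix}.
\]
Thus $G=\sigma+b^T\cK^{-1}b$. For real potentials, $b$ gives the best approximation of $A(x)$ by a sum of functions of single slabs, and $\sigma$ is the covariance of the residuals.

If $W=V_f$, we include $O$ in $A$ and regard $f$ as a matrix that acts on the indices $O(x)$ and is zero on the others. We set $\tilde M=M(1+fM)^{-1}$. The Neumann series converges under a smallness condition on $\|f\|_\kappa$ that does not depend on the rest of $A$. Eliminating the slab indices shows that the blocks of $\tilde M$ satisfy
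\[
\tilde\sigma+\tilde b^T\tilde\cK^{-1}\tilde b=G(1+fG)^{-1}=:\tilde G .
\]
The kernel $\tilde G$ has the same invariance properties as $G$. The function $\tilde\g$ formed from it satisfies
\begin{equation}\label{dyson}
\g=\tilde\g\,(1-\h\tilde\g)^{-1}.
\end{equation}
We say that a matrix \emph{decays at rate $a$} if its part between indices in $\Lambda_k$ and $\Lambda_l$ has Schur norm at most $Ce^{-aR|k-l|}$.

\begin{lem}\label{l4}
The matrix $M$ decays at rate $\kappa$, and $\tilde M$ decays at rate $\kappa+10$. The bounds are uniform for complex $W$, respectively $f$, in a small ball of the norm $\|\cdot\|_\kappa$. In these weighted norms, $M$ and $\tilde M$ are holomorphic in $W$, respectively $f$.
\end{lem}

\begin{proof}
Consider a left and a right index, and the planes $t$ between them whose distance from their slabs or supports exceeds $2R$. For each such plane, multiply the terms of $V$ that cross it by $v_t$ and the terms of $W$ that cross it by $u_t$. If $W=V_f$, also multiply the term $(x,y)$ by $v_t$ for each of $O(x)$, $O(y)$ that itself crosses the plane, and use this modified $f$ in $\tilde M$. All our matrices are bounded and holomorphic for $|u_t|\leq e^\kappa$, $|v_t|\leq e^{10}$. We claim:
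\begin{enumerate}
\item[(a)] the left--right entries of $M$ and $\tilde M$ vanish at $u_t=0$;
\item[(b)] the left--right entry of $\partial\tilde M/\partial u_t$ vanishes at $u_t=v_t=0$.
\end{enumerate}
The Schwarz lemma then gives a factor $e^{-\kappa}$ per plane for $M$ and $e^{-\kappa-10}$ for $\tilde M$, which proves the lemma. It suffices to verify the claims for real parameters and in finite volume.

Let the plane lie in $\Lambda_j$. If $u_t=0$, Statement~5 of Lemma~\ref{l1} applies to $\Lambda_j$. A centered function of the slabs $k\leq j$, minus its projection on $\Lambda_j$, is then orthogonal to all functions of the slabs $k\geq j$. Hence $\cK_{kl}=0$ for $k<j<l$. Likewise, the best approximation of an observable on the left of the plane uses only the slabs $k\leq j$, and its residual is orthogonal to everything on the right. So $M$ does not join the two sides. The modified $f$ only joins observables lying entirely on the same side. Therefore no term of $M-MfM+\cdots$ joins the two sides, and (a) follows.

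At $u_t=v_t=0$, the two half-spaces are independent. Claim~(b) is unaffected by a change of basis within each slab. In finite volume, we may therefore use a basis that is independent of $u_t$ and consists of centered left functions, centered right functions, and, in $\Lambda_j$, their products. We omit the $A(x)$ that cross the plane, since $f$ vanishes on them when $v_t=0$. The joint covariance $\mathbb G$ of all slab functions and all remaining $A(x)$ is block diagonal with respect to these three classes, and so are $M$ and $f$.

Let a dot denote $\partial/\partial u_t$, and let $LR$ denote the left--right block. The kernel $\dot f$ joins a left $O(x)$ to a right $O(y)$, and independence gives $\dot{\mathbb G}_{LR}=(\mathbb G\dot f\mathbb G)_{LR}$. Differentiating the definition of $M$, we get
\[
\dot M=N^T\dot{\mathbb G}N,\qquad N=\begin{pmatrix}\cK&-b\\0&1\end{pmatrix}.
\]
The rows of $\mathbb GN$ and $M$ with indices $O(x)$ coincide. Hence $\dot M_{LR}=(M\dot fM)_{LR}$. The derivative of $\tilde M$ is $(1+Mf)^{-1}(\dot M-M\dot fM)(1+fM)^{-1}$, and (b) follows.
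\end{proof}

Apply the identity $G=\sigma+b^T\cK^{-1}b$ to $e=e^{zx^0+i\p\mathbf x}$, and average against $1/e$ over a cell of $R\Z\times\Z^{d-1}$. Using reflection invariance, we get
\begin{equation}\label{model}
\mathsf G(z,\p)=\sS(z)+\bb^\#(z)\sL(z)^{-1}\bb(z),\qquad \sL(z)=J\cK(z),\quad \cK(z)=\sum_ke^{zRk}\cK_{0k}.
\end{equation}
Here $\sL=\sL^\#$ acts in $\cH_\p$, $\bb=R^{-1/2}J(be)_0$, and $\sS=\sS^\#$ is the average of $\vartheta e^{-1}\sigma e$. By Lemma~\ref{l4}, these functions are holomorphic for $|\re z|<\kappa$ and bounded on smaller strips, uniformly in $\p$. The same formula holds for $\tilde G$, in the strip $|\re z|<\kappa+10$.

For $W=0$, we have $\cC_{0k}=T^k$ for $k\geq0$, and so
\[
\cK(z)=(1-e^{-zR}T^*)(1-TT^*)^{-1}(1-e^{zR}T).
\]
For $\re z\geq0$, the sequences with $\sL x_n\to0$ are thus the Weyl sequences of $T$. For real $z$, the relation $T^*J=JT$ gives $-(x_n,\sL'x_n)=R[x_n,x_n]+o(1)$. So the two notions of definiteness agree for $|\im z|\leq\pi/R$. Lemmas~\ref{l2}--\ref{l4} and (\ref{cov}) now give the following \emph{stability property}. If $\kappa'<\kappa$ and $\|W\|_\kappa$ is small enough, then $J\cK(z)$ is definite, on $\cH$ and in every fiber, for $0\leq\re z\leq\kappa'$ and $|\im z|\leq\pi/R$, and $V+W$ is regular below $\kappa'$.

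Above $E$, we need to know that the ghosts are detected by a finite multiplet.

\begin{lem}\label{l5}
The interaction $V$ has only finitely many irregular points with $\re z\leq E+3$. For any $O$ and small $\|f\|_\kappa$, the functions $\tilde\g$ are meromorphic for $0<\re z\leq E+3$, $\im z\neq0$. For large $|\im z|$, they are holomorphic and bounded uniformly in $f$. Near any pair $z_0,\bar z_0$ with $1\leq\re z_0\leq E+3$, they have a representation $\tilde\g=\sS+\bb^\#\sL^{-1}\bb$ with holomorphic data continuous in $f$, where $\sL$ does not depend on $A$.

There is a multiplet $O_0$, with corresponding function $\bb_0$, such that the following hold for $f=0$.
\begin{enumerate}
\item If $z_0$ is regular, $\sL$ is definite at $z_0$.
\item If $z_0$ is nonreal, then at $z_0$ and $\bar z_0$, $\sL$ is Fredholm and $\bb_0^\#$ is injective on its kernel.
\item If $z_0$ is real, $(\ref{def})$ holds after $C|\bb_0^\#x|^2$ is added to its left-hand side.
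\end{enumerate}
\end{lem}

\begin{proof}
Fix $\p$. Essential definiteness gives (\ref{def}) up to a form of finite rank. By Lemma~\ref{l2} and compactness, $\tilde\cK(z)$ is Fredholm in $\cH_\p$ for $z\notin\Gamma$ and $0\leq\re z\leq E+4$, if $f$ is small. The meromorphy of $\tilde\g$ follows as in Lemma~\ref{l3}.

Choose a thin horizontal strip, $0\leq\re z\leq E+4$, on which the unperturbed $\cK(z)$ is invertible in $\cH_0$. Then $\tilde\cK(z)^{-1}$ is bounded on all its translates by $(2\pi i/R)\Z$. Let $y=\im z$ be large and $\p=(2\pi n,0,\ldots,0)$ with $n=O(\sqrt y)$. Then $\cH_\p=\cH_0$ and
\[
\sqrt{z^2+\p^2}=z-i\p^2/2y+O(1/y).
\]
A suitable $n$, independent of $\re z$, puts this point in one of the translates, and $\Xi$ is close to $1$. This proves the assertion for large $|\im z|$. Together with Lemma~\ref{l3}, it shows that the irregular points are finite in number.

Given $z_0$, choose a small $\p$ and put $z'=\sqrt{z_0^2+\p^2}$. We require that $e^{z'R}$ be nonreal if $z_0$ is nonreal, and that $(z'+2\pi in/R)^2-(\p+\mathbf k)^2$ not be the square of an irregular point for any $(n,\mathbf k)\neq0$. These are countably many conditions on nonconstant analytic functions of $\p$, so they can be met. The required representation is (\ref{model}) for this $\p$, transported by~(\ref{cov}).

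Let $f=0$ and $\sL(z_0)x=0$. Let $x_0$ be the component of $x$ with $(n,\mathbf k)=0$ in~(\ref{alias}). If an observable $A$ is supported in the slabs $k\leq0$, then $b_{k,A}=0$ for $k>0$, and $\sum_ke^{z'Rk}b_{k,A}\cdot x=\langle Ax\rangle$. Averaging over a cell shows that $\bb^\#x$ is a nonzero multiple of $\vartheta\langle(\tau_{-t}A)\,x_0\rangle$ for large $t$. If this vanishes for all multiplets, it vanishes for all observables of the slab, and then $x_0=0$.

Suppose that $z_0$ is regular or that all $\bb^\#x$ vanish. Then Statement~3 of Lemma~\ref{l3} applies to every nonzero component of $x$. Hence either $x=0$, or $z_0$ is real and $[x,x]>0$. With essential definiteness, this proves Statement~1. It also proves Statement~2 for some multiplet, since the kernel is finite-dimensional.

If Statement~3 failed for every multiplet, we could use separability to find unit vectors $x_n$ with $\sL x_n\to0$, $\limsup[x_n,x_n]\leq0$, and $\bb^\#x_n\to0$ for all multiplets. We may assume that $x_n$ has a weak limit $x$. Then $[x_n,x_n]=[x,x]+[x_n-x,x_n-x]+o(1)$ contradicts essential definiteness and what we have just proved. Finally, let $O_0$ be the union of the multiplets needed at the finitely many irregular points.
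\end{proof}

\section{Removal of ghosts}\label{s5}

We shall derive Theorem~\ref{t2} from the next two lemmas.

\begin{lem}\label{l7}
Let $\kappa<E_1<E$ and $\epsilon>0$. There is a $V_f$ of finite range with $\|V_f\|_\kappa<\epsilon$ such that $V+V_f$ is regular below $E_1$ and has no real irregular points in $(0,E+3]$.
\end{lem}

\begin{lem}\label{l8}
Suppose that $V$ has no real irregular points in $(0,E+3]$, and let $\epsilon>0$. There is a $V_f$ of finite range with $\|V_f\|_\kappa<\epsilon$ such that $V+V_f$ is regular below $E+2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $\kappa\geq E-1$. Apply Lemma~\ref{l7}, and then apply Lemma~\ref{l8} to the result, with $E_1$ in place of $E$ and a larger $R$.
\end{proof}

Two preparations are needed. First, we describe the available functions $\h$. Let $\mathsf S$ be the space of complex symmetric matrices commuting with $\rho(O(d-1))$. The real irreducible representations of $O(d-1)$ are absolutely irreducible, so $\mathsf S$ is a direct sum of full spaces of symmetric matrices. The functions $\g$, $\tilde\g$, and $\h$ for the multiplet $O$ take values in $\mathsf S$. Call an $\mathsf S$-valued function \emph{symmetric} if $\h(\bar z)=\overline{\h(z)}$ and $\h(-z)=\vartheta\h(z)\vartheta$. Let $w(z)=z^{2n_0}e^{z^2}$, where $n_0$ is large, depending on $\rho$.

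\begin{lem}\label{l6}
Let $a<a'$. Every symmetric holomorphic function $\h$ on $|\re z|<a'$ with $\h/w$ bounded comes from a kernel $f$ with $\|f\|_a\leq C\sup|\h/w|$. If $\h/w$ converges boundedly and locally uniformly, then $f$ converges in $\|\cdot\|_a$.
\end{lem}

\begin{proof}
Write $\h=\sum h_jM_j$ with real $M_j$ satisfying $\vartheta M_j\vartheta=\pm M_j$. Let $e_0$ be the unit time vector. The function $ge_0\mapsto\rho(g)M_j\vartheta\rho(g)^{-1}$ on the sphere is $O(d)$-finite and has parity $\pm$. It therefore extends to a homogeneous polynomial $P_j$ of a degree $n_j\leq2n_0$ with $(-1)^{n_j}=\pm1$. Define $f$ by
\[
\int e^{\zeta x}f(x)\,dx=\sum h_j(z)z^{-n_j}P_j(\zeta),\qquad z^2=\zeta^2 .
\]
The right-hand side is holomorphic for $|\re\zeta|<a'$ and has Gaussian decay in $\im\zeta$. Shifting the contour in the Fourier inversion formula gives both assertions.
\end{proof}

Second, we rewrite~(\ref{dyson}). Take a representation from Lemma~\ref{l5}, with $\bb$ and $\sS$ referring to $O$, and put
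\[
\mathbb L=\begin{pmatrix}\sL&-\bb&0\\-\bb^\#&-\sS&1\\0&1&-\h\end{pmatrix},
\]
acting on vectors $(x,u,y)$. For every multiplet $A$, (\ref{dyson}) says that $\g=\sS_{AA}+\mathsf B^\#\mathbb L^{-1}\mathsf B$ with $\mathsf B=(\bb_A,\sS_{OA},0)^T$. So a point is regular for $V+V_f$ if $\mathbb L$ is definite there. If $\h=0$, then $\mathbb L$ is definite whenever $\sL$ is. In view of the bound for large $|\im z|$, we conclude:
\begin{itemize}
\item[$(*)$] A closed set of regular points of $V$ in $\re z\leq E+3$ remains regular if $\|f\|_\kappa$ is small and $\h$ is uniformly small in a fixed neighborhood of this set.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{l7}]
We couple $O_0$ weakly to many new states of positive norm with closely spaced masses.

Every representation of the subgroup $O(d-1)\times\{1,\theta\}$ occurs in a representation of $O(d)$. So there are a representation $\rho'$ and an $O(d-1)$-equivariant isometry $\iota$ from the space of $O_0$ into the $\vartheta$-fixed vectors of $\rho'$. Take $N$ unused copies $\xi_j$ of $\rho'$ in the noise and set
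\begin{equation}\label{aux}
Q_j=\frac{s_j}{1+|s_j|},\qquad s_j=\int_{|x|\leq1/4}\xi_j(x)\,dx .
\end{equation}
The covariance of $Q_j$ is a nonnegative scalar function times the identity. Hence its $\g$ is $\hat c(z)\vartheta$, with $\hat c>0$ on $\R$. Let $O=(O_0,Q_1,\ldots,Q_N)$.

Choose $E_1<\kappa_1<\kappa_2<\kappa_3<E$ and equally spaced points $\omega_1,\ldots,\omega_N$ filling $[\kappa_3,E+3]$. Let $e_j$ be smooth real functions that equal $1/\hat c$ on $[0,\kappa_1]$, are positive on $[0,\kappa_2]$, and equal $\omega_j-z$ for $z\geq\kappa_2$. Let $a=(\delta/N)^{1/2}\chi$, where $\chi$ increases smoothly from $0$ to $1$ on $[\kappa_2,\kappa_3]$. For $y=(y_0,\ldots,y_N)$ and $\eta_j=\iota^Ty_j$, define $\h_*$ on $[0,E+3]$ by
\[
(y,\h_*y)=\sum(1/\hat c-e_j)|\eta_j|^2+2a\re\sum(y_0,\eta_j).
\]
We claim that, for $f=0$ and $\h=\h_*$, the function $\mathbb L$ is definite on $[1,E+3]$ if $\delta$ is small and $\delta N$ is large.

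For $f=0$, the data $\sL$, $\bb$, $\sS$ split into a part belonging to the old components and a part involving the $\xi_j$. On the latter, $\sL=J$. Taking Schur complements reduces $\mathbb L$ to the form
\[
(x,\sL x)-2\re(x,\bb_0u)-(u,\sS_0u)+2\re(u,y_0)+\sum e_j|\eta_j|^2-2a\re\sum(y_0,\eta_j),
\]
where $\sS_0$ refers to $O_0$. An approximate null vector satisfies, up to $o(1)$,
\[
\sL x=\bb_0u,\qquad y_0=\bb_0^\#x+\sS_0u,\qquad u=a\sum\eta_j,\qquad e_j\eta_j=ay_0 .
\]
For $z\leq\kappa_2$, this gives $\eta=0$ and $u=0$, and the claim follows from Statement~1 of Lemma~\ref{l5}. For $z\geq\kappa_2$, we have $|u|\leq\sqrt\delta\,|\eta|$ and $|y_0|\leq C(\|x\|+|u|)$. The negative derivative of the form is therefore at least
\[
-(x,\sL'x)+|\eta|^2-C\sqrt\delta\,(\|x\|^2+|\eta|^2).
\]
On $[\kappa_2,\kappa_3]$, the first term is at least $c\|x\|^2-C|u|^2$. On $[\kappa_3,E+3]$, we must also subtract $C|y_0|^2$, by Statement~3 of Lemma~\ref{l5}. There, however, the equation with the nearest $\omega_j$ gives $|y_0|\leq C(\delta N)^{-1/2}|\eta|$. The constants come from finitely many representations and do not depend on $\delta$ or $N$. This proves the claim.

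Fix $\delta$ and $N$. There are symmetric functions $\h$, holomorphic with $\h/w$ bounded on $|\re z|<E+5$, for which $\h/w$ is arbitrarily small on $|\re z|\leq\kappa_1$ and $\h-\h_*$ is arbitrarily small in $C^1[0,E+3]$. Indeed, put $\zeta=((E+9)^2-z^2)^{-1}$ and $\h=w\,(P_+(\zeta)+z\zeta P_-(\zeta))$, where $P_\pm$ are polynomials with real coefficients in the $\vartheta$-even and $\vartheta$-odd parts of $\mathsf S$. The closure of the $\zeta$-image of the strip $|\re z|\leq\kappa_1$ together with the segment has connected complement. So Mergelyan's theorem supplies the derivatives $P_\pm'$.

By Lemma~\ref{l6}, $\|f\|_\kappa$ is then arbitrarily small, so $\mathbb L$ remains definite on the segment. The points with $\re z\leq E_1$ are regular by~$(*)$. Since $\|f\|_{E+4}<\infty$, all this persists when $f$ is cut off outside a large ball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l8}]
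Take $O=O_0$. Choose $\kappa_1\in(\kappa,E)$, and $E'\in(E+2,E+3)$ with no irregular point on the line $\re z=E'$. Let $B$ be a closed rectangle in $\im z>0$ extending from $\re z=\kappa_1$ to $\re z=E'$. Let $B_0\subset B$ be a rectangle that touches only the right side of $B$. We choose them so that all irregular points with $\re z<E'$ and $\im z>0$ lie inside $B_0$. The closure $B_1$ of $B\setminus B_0$ is U-shaped, so Runge's theorem applies to it. In the first two steps, we work on fixed, slightly larger sets of the same shape.

\emph{Step 1.} Let $\g$ refer to $V$ and $O$. We find a holomorphic $\h_0\colon B\to\mathsf S$, arbitrarily small on $B_1$, for which $\g(1-\h_0\g)^{-1}$ is holomorphic on $B$.

In each summand of $\mathsf S$, write $\g=\mathsf N\mathsf D^{-1}$ with $\mathsf N$, $\mathsf D$ holomorphic and $\det\mathsf D\neq0$ on $B_1$. If $\g$ has a pole, so does $v^T\g v$ for some vector $v$. Write this scalar function as $n/\Delta$, where $\Delta$ is a polynomial having no common zeros with $n$. Choose a branch of $\log\Delta$ on $B_1$. Let $p$ be a polynomial that interpolates a logarithm of $\Delta$ at the zeros of $n$, with multiplicities, using this branch on $B_1$. Approximate $(\log\Delta-p)/n$ on $B_1$ by a polynomial $q$, and put
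\[
h=(\Delta-e^{p+nq})/n .
\]
This function is holomorphic on $B$ and as small as we wish on $B_1$. Replacing $\mathsf D$ by $\mathsf D-hvv^T\mathsf N$ replaces $\g$ by $\g(1-hvv^T\g)^{-1}$. It multiplies $\det\mathsf D$ by $e^{p+nq}/\Delta$ and so lowers the number of its zeros. After a bounded number of such steps no pole is left. Let $\h_0$ be the sum of the matrices $hvv^T$.

\emph{Step 2.} For $f=0$ and $\h=\h_0$, the function $\mathbb L$ is invertible on $B$. Indeed, let $\pi$ be the projection on the $y$-component. By Statement~2 of Lemma~\ref{l5}, $\mathbb L$ is Fredholm and $\pi$ is injective on the kernels of $\mathbb L$ and $\mathbb L^*$. Locally, we can therefore write $X\mathbb L+Y\pi=1=\mathbb LX'+\pi^*Y'$ with holomorphic $X,Y,X',Y'$. These identities express $\mathbb L^{-1}$ through $\pi\mathbb L^{-1}\pi^*=\g(1-\h_0\g)^{-1}$, which is holomorphic.

Invertibility is stable. Hence, for small $\|f\|_\kappa$, the function $\g_f=\tilde\g(1-\h_0\tilde\g)^{-1}$ is holomorphic on $B$ for all multiplets, and it is continuous in $f$.

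\emph{Step 3.} We correct $\h_0$ so that it extends to the whole strip. In this step, $\g_f$ refers to $O$. For $\mathsf q\in\mathsf S$, put
\[
\mathcal E(\mathsf q)=\sum_{j\geq0}\frac{(-\mathsf q\g_f)^j\mathsf q}{(j+1)!}\in\mathsf S,\qquad\text{so that}\qquad 1-\mathcal E(\mathsf q)\g_f=e^{-\mathsf q\g_f}.
\]
Thus adding $\mathcal E(\mathsf q)$ to $\h_0$ creates no poles, however large the holomorphic function $\mathsf q$ is. Near $B_1$, the function $\g_f$ has a bound independent of the small $\h_0$, and $\mathcal E(\mathsf q)=-\h_0$ has a small holomorphic solution. Apply Runge's theorem to the kernel of its Cauchy integral. For any $\eta>0$, this gives a polynomial $\mathsf q_f$, continuous in $f$ and small on $B_1$, with $|\h_0+\mathcal E(\mathsf q_f)|\leq\eta$ on $B_1$.

Let $\chi$ be a smooth function on the strip $|\re z|\leq E'$ that equals $1$ near $B_0$ and vanishes near the complement of $B$. For a bounded holomorphic $\mathsf S$-valued function $\mathsf k$ inside $B_1$, let $\psi$ be the Cauchy transform of $\mathsf k\,\bar\partial\chi/w$. Put $F=w\psi-\chi\mathsf k$ and
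\[
\mathsf k_-(z)=F(z)+\overline{F(\bar z)}+\vartheta\bigl(F(-z)+\overline{F(-\bar z)}\bigr)\vartheta,\qquad \mathsf k_+=\mathsf k_-+\mathsf k .
\]
Then $\mathsf k_-$ is symmetric and holomorphic in the open strip outside $B_0$ and its three mirror images, while $\mathsf k_+$ extends holomorphically to the interior of $B$. Both $\mathsf k_-/w$ and $\mathsf k_+$ are bounded by $C\sup|\mathsf k|$, where $C$ does not depend on $\h_0$. Since $\mathcal E(\mathsf q)=\mathsf q+O(|\mathsf q|^2)$, the right-hand side of
\[
\mathsf k=\mathsf k_+-\h_0-\mathcal E(\mathsf q_f+\mathsf k_+)
\]
is a contraction near $\mathsf k=0$, provided $\h_0$ was chosen small enough on $B_1$. The solution is $O(\eta)$ and continuous in $f$. The functions $\h_0+\mathcal E(\mathsf q_f+\mathsf k_+)$ and $\mathsf k_-$ agree inside $B_1$. They define a symmetric holomorphic function $\h_f$ on $|\re z|<E'$, with $\h_f/w$ bounded everywhere and $O(\eta)$ outside the four copies of $B_0$.

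\emph{Step 4.} It remains to find an $f$ whose own function $\h$ is $\h_f$. Consider the symmetric holomorphic functions on $|\re z|<\kappa_1$ with $|\h/w|\leq\epsilon'$, where $\epsilon'$ is small. They form a convex set, compact for locally uniform convergence. By Lemma~\ref{l6}, the map $\h\mapsto f\mapsto\h_f$ is continuous, and it preserves this set if $\eta$ is small. The Schauder--Tychonoff theorem gives a fixed point.

For this $f$, we have $\|f\|_a<\infty$ for all $a<E'$. Inside $B$, (\ref{dyson}) reads $\g=\g_f(1-(\h-\h_0)\g_f)^{-1}$, which is holomorphic for every multiplet. The other points with $\re z\leq E+2$ are regular by~$(*)$ and by symmetry. Both conclusions persist for $\re z\leq E+2$ when $f$ is cut off outside a large ball.
\end{proof}

\section{Wightman functions}\label{s6}

We now show that a rapidly convergent sequence of interactions, regular up to higher and higher energies, defines asymptotically commuting fields. Let $\phi_0=1$, and let $\phi_1,\ldots,\phi_4$ be real $O(d)$-invariant observables that are supported in $|x|\leq1/2$ and smooth under translations. For any choice of indices, put
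\[
S=\Bigl\langle\prod_{k=0}^n\phi_{i_k}(x_k)\Bigr\rangle,\qquad y_k=x_k-x_{k-1},\qquad
F(z;\mathbf y)=\int_{\R_+^n}e^{\sum z_ky_k^0}\,S\,dy^0\quad(\re z_k<0).
\]

\begin{lem}\label{l9}
Let $V$ and $\kappa$ be as in Section~$\ref{s4}$, and let $W$ range over the interactions in a sufficiently small ball of $\|\cdot\|_\kappa$. Then all functions $F$ for $V+W$ continue holomorphically to $\re z_k\leq\kappa-2$, $z_k\notin\Gamma$. On bounded sets, $|F|\leq C\prod\operatorname{dist}(z_k,\Gamma)^{-1}$, uniformly in $\mathbf y$ and $W$. The first two derivatives with respect to $W$ satisfy the same bound with exponent $-3$. The same holds if some $y_k^0$ is set to zero instead of being integrated.
\end{lem}

\begin{proof}
Assign each point $x_k$ to the nearest boundary between two slabs. For $k<l$, let $\mathcal T_{kl}$ be the operator on $\C\oplus\cH$ from Statement~3 of Lemma~\ref{l1}, formed with $\Lambda_k$, $\Lambda_l$, and the fields assigned to the boundaries between them. Then $S$ is the $\C$-to-$\C$ entry of one such operator. Put
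\[
\mathcal M_{kl}=\sum(-1)^{r-1}\mathcal T_{l_0l_1}\cdots\mathcal T_{l_{r-1}l_r},\qquad\text{so that}\qquad
\mathcal T_{kl}=\sum\mathcal M_{l_0l_1}\cdots\mathcal M_{l_{r-1}l_r},
\]
where both sums are over the chains $k=l_0<\cdots<l_r=l$.

Introduce the parameters $u_t$ of Lemma~\ref{l4}. If $u_t=0$ for a plane in an intermediate slab $\Lambda_j$, the operators $\mathcal T$ factor at $j$. The chains with and without $j$ then cancel, and $\mathcal M_{kl}=0$. Since $\|\mathcal M_{kl}\|\leq C2^{l-k}$ on the polydisc, the Schwarz lemma gives $\|\mathcal M_{kl}\|\leq Ce^{-(\kappa-1)R(l-k)}$, also for complex $W$.

In the second sum, a run of factors without fields adds up to $1\oplus\cC_{0k}$ for some $k\geq0$. Average $S$ over one period of $x_0^0$, which does not change it. Then $F$ becomes a finite sum of products. Their factors are transforms of those $\mathcal M$ that contain fields, which are holomorphic and bounded, and, at most once for each $z_k$,
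\begin{equation}\label{prop}
(1-e^{z_kR})^{-1}\oplus\sum_{l\geq0}e^{z_kRl}\cC_{0l}.
\end{equation}
The last series converges for $\re z_k<10$. For $\re z_k>0$, it differs from $\cK(z_k)^{-1}$ by a holomorphic function. The stability property and Lemma~\ref{l2} give the bounds.
\end{proof}

Let $\hat F(z;\q)=(2\pi)^{-n(d-1)}\int e^{i\sum\q_k\mathbf y_k}F\,d\mathbf y$. By the \emph{jump} in $z_k$, we mean $(2\pi i)^{-1}$ times the difference of the boundary values at $q_k^0\pm i0$. Taking the jump in all variables, we obtain a distribution $\cW(q_1,\ldots,q_n)$ for $q_k^0<\kappa-2$.

\begin{thm}\label{t3}
Let $V_{j+1}=V_j+W_j$ be small interactions of finite range, with $V_j$ regular below $E_j\uparrow\infty$. Suppose that, for each $j$, $\sum_{l\geq j}\|W_l\|_{E_j-1}$ is less than the radius given by Lemma~$\ref{l9}$ for $V_j$. Then, for the interaction $V_\infty=V_0+\sum W_j$, the functionals
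\[
\int e^{i\sum(q_k^0y_k^0-\q_k\mathbf y_k)}\,\cW(q)\,dq
\]
are the Wightman functions of fields satisfying Statements~$1$ and~$2$ of Theorem~$\ref{t1}$.
\end{thm}

The carrier cones will come from the following lemma.

\begin{lem}\label{l10}
Let a distribution $u(\omega,\eta)$ on $\R\times\R^l$ be the boundary value of a distribution-valued function $\mathcal U(z)$ that is holomorphic for $\im z>0$ and locally bounded by a power of $1/\im z$. Put $\tilde f=\int e^{-i\omega t-i\eta y}f(t,y)\,dt\,dy$. Then the functional $f\mapsto u(\tilde f)$ on $S^0_\alpha(\R^{l+1})$ is carried by the half-space $t\geq0$.
\end{lem}

\begin{proof}
Let $f$ satisfy the bound of Definition~\ref{d1} with $U$ equal to the half-space. This bound is weaker than the one for any conic neighborhood. Let $f_+(z,\eta)$ be the Fourier integral over $t>0$. It is smooth for real $z$ and has compact support in $\eta$. Since $f$ is of exponential type in $t$, rotating the ray of integration continues $f_+$ to $|z|>B'$, where $B'$ depends only on $B$.

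Choose $\chi\in C_0^\infty(\C)$ equal to $1$ near $|z|\leq B'$, with $\bar\partial\chi$ vanishing to infinite order on $\R$. The expression
\[
u(\chi f_+)-2i\int_{\im z>0}\bigl(\mathcal U(z),f_+(z,\cdot)\bigr)\,\bar\partial\chi\ d\re z\,d\im z
\]
is continuous in $f$ and independent of $\chi$ by Stokes' formula. If $f\in S^0_\alpha(\R^{l+1})$, the Fourier integral over $t<0$ is holomorphic for $\im z>0$ and equals $-f_+$ for large $|z|$. Stokes' formula then shows that the expression equals $u(\tilde f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{l9}, $\cW$ is defined for all energies. Moreover, the jumps of $F$ across the real and the nonreal rays are limits of those for $V_j$.

\emph{Positivity and spectrum.} Consider $V_j$, and let $A$, $B$ be bounded functions of the noise in $x^0\geq-1/2$. Then
\[
\langle\theta\bar A\ \tau_tB\rangle=\overline{\langle A\rangle}\langle B\rangle+[\mathbb EA,T_t\mathbb EB].
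\]
On the range of $\Pi$, $T_t$ is a selfadjoint semigroup for a positive scalar product, with generator at least $10$. On the kernel of $\Pi$, it decays at any rate less than $E'$. For $\re z<E'$, the Laplace transform in $t$ is therefore a holomorphic function plus the Cauchy transform of a measure that is a nonnegative form in $(A,B)$. Below $10$, this measure is $\overline{\langle A\rangle}\langle B\rangle\delta_0$.

Take for $A$ and $B$ products of fields whose time differences are integrated against decreasing exponentials. We see, first, that $F$ has no jump in $z_k$ across a nonreal ray when the other variables have negative real parts. By analytic continuation, it has none at all. Second, the jump in $z_k$ across the real axis is a nonnegative kernel in the variables to the left and right of $k$, when these are real and negative.

To extend the second conclusion, consider the holomorphic functions on a product of thin rectangles slit along $[0,\infty)$ that are square integrable with the weight $\prod\operatorname{dist}(z_l,[0,\infty))^2$. Jumps tested against smooth functions are continuous functionals on this Hilbert space. By the uniqueness theorem, they are limits of combinations of evaluations at negative points. Hence the kernel remains nonnegative after the jumps in the other variables are taken. Testing on finite sums of products gives Wightman positivity, where $\phi_0=1$ accounts for the vacuum component.

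These properties pass to the limit $j\to\infty$. The reconstruction theorem gives Hermitian fields over $S^0$. The spectral projection of the energy on $(-\infty,10)$ is the projection on $\Omega$.

\emph{Lorentz invariance.} Invariance under spatial rotations is clear. The identity $\sum_k(y_k^0\,\partial/\partial y_k^a-y_k^a\,\partial/\partial y_k^0)S=0$ gives
\begin{equation}\label{boost}
\sum_k\Bigl(q_k^a\frac{\partial}{\partial z_k}+z_k\frac{\partial}{\partial q_k^a}\Bigr)\hat F=-\sum_k\frac{\partial\hat F_k}{\partial q_k^a},
\end{equation}
where $\hat F_k$ is the transform of $S|_{y_k^0=0}$ and does not depend on $z_k$. Taking all jumps removes the right-hand side, so $\cW$ is invariant under boosts. This proves Statement~1 with $m_0=10$.

\emph{Commutators.} Let $F'$ and $\cW'$ correspond to the product in which the fields $k-1$ and $k$ are exchanged. The corresponding momentum is $q_k'=q_{k-1}+q_{k+1}-q_k$, where $q_0=q_{n+1}=0$. Take the jumps of $\hat F$ and $\hat F'$ in all variables except the $k$th, express $q_k'$ through $q_k=(z,\q_k)$, and add. The result $r(z)$ is holomorphic for all nonreal $z$, and its jump is $\cW-\cW'$. The two remaining boundary terms in (\ref{boost}) come from the same equal-time function and have opposite signs. Hence the boundary values $r_\pm$ of $r$ are Lorentz invariant.

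It follows that $r_+$ is a boundary value along $q_k+ze$, $\im z>0$, for every future timelike vector $e$. This shift changes only the momenta of the two exchanged fields, so the other fields can be smeared first. By Lemma~\ref{l10}, the resulting functional of $(x_{k-1},x_k)$ is carried by every half-space $e\cdot y_k\leq0$. By Soloviev's intersection theorem, it is carried by the cone on which $y_k$ lies in the closed backward light cone. In the same way, $r_-$ is carried by the forward cone. The commutator corresponds to $(r_+-r_-)/2\pi i$, and Statement~2 follows.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s7}

We first produce a particle. Let $\phi$ be the scalar observable~(\ref{aux}), averaged over translations with a nonzero, nonnegative, radial $C_0^\infty$ function supported in $|x|\leq1/4$. We say that an interaction has the \emph{simple lowest mass} $m$ if, for some $\eta>0$, the only singularity of the functions $\g$ in $0<\re z<m+\eta$ is a simple pole at $m$, whose residue has rank at most one and is nonzero for $\phi$.

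\begin{lem}\label{l11}
For any $m\in[20,21]$, there is an interaction of finite range with $\|V\|_{10}<\epsilon_0/5$ that is regular below $100$ and has a simple lowest mass arbitrarily close to $m$.
\end{lem}

\begin{proof}
Apply Section~\ref{s4} with $V=0$, $O=\phi$, and $\kappa=m-1$. Then $T=0$. So for small $\|f\|_\kappa$, all $\tilde\g$ are holomorphic in $|\re z|<m+3$. The $\phi$-entry $g$ of $\tilde\g$ is uniformly close to its value $\hat c$ at $f=0$, which is positive on $\R$. Let $f$ be the Gaussian with
\[
\h(z)=e^{L(z^2-m^2)}/\hat c(m).
\]
Then $\|f\|_\kappa\to0$ as $L\to\infty$, and $1-\h g$ has a simple real zero $m'=m+O(1/L)$. For $0\leq x\leq m'$, we have $|g(x+iy)|\leq g(m')e^{C(m'-x)+Cy^2}$, with $C$ independent of $L$. Hence $|\h g|<1$ at all other points of this strip when $L$ is large. So $m'$ is the only zero in a slightly wider strip. Since $(\h g)'(m')>0$, (\ref{dyson}) shows that $V_f$ is regular below some $m'+\eta$ and has the simple lowest mass $m'$. This persists, with a small change of $m'$, when $f$ is cut off outside a large ball.

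Consider any interaction of finite range with these two properties. By (\ref{cov}), (\ref{res}), and the density of the observables, $T$ has spectral radius $e^{-Rm'}$, and this number is an isolated simple eigenvalue of $T$ in $\cH_0$. Thus $\cK(z)$ has a simple characteristic value at $m'$ in $\cH_0$, and no other real one below $m'+\eta'$. If $m'<\kappa<m'+\eta$ and $\|W\|_\kappa$ is small, this remains true, with $m'$ shifted by $O(\|W\|_\kappa)$. By (\ref{model}) and the stability property, the perturbed interaction again has a simple lowest mass. It remains to apply Theorem~\ref{t2} finitely many times, with sufficiently small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Divide the noise into four independent copies. In the $i$th copy, take an interaction $V^{(i)}$ from Lemma~\ref{l11}, and let $\phi_i$ be $\phi$ minus its mean. Choose the masses $m_1<\cdots<m_4$ in $(20,21)$ successively, each within the spectral gaps that lie above the previous ones in $\cH_0$. For $V_*=\sum V^{(i)}$, the operator $1\oplus T$ is the tensor product of those of the four copies. Hence $T$ is definite below $100$, so $V_*$ is regular below $100$. The numbers $e^{-Rm_i}$ are isolated simple eigenvalues in $\cH_0$.

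For small $\lambda>0$, the interaction
\[
V_0=V_*+\lambda\int\phi_1(x)\phi_2(x)\phi_3(x)\phi_4(x)\,dx
\]
is regular below $98$ by the stability property. Theorem~\ref{t2} gives a sequence $V_j$ as in Theorem~\ref{t3}, with $E_j=98+j$ and $\sum\|W_j\|_{97}\leq\lambda^2$. We obtain fields satisfying Statements~1 and~2. In what follows, we regard $V_\infty$ as a perturbation of $V_*$ with $\kappa=97$, so that all constants are independent of $\lambda$.

Near $(z,\p)=(m_i,0)$, the operator $\cK(z)$ has exactly one simple characteristic value in each $\cH_\p$. By (\ref{model}) and (\ref{cov}), it lies on a hyperboloid $z=\omega_i(\p)$ whose mass differs from $m_i$ by $O(\lambda)$, and it gives a pole of the two-point function of $\phi_i$. The singularities of $\hat F$ in $z_k$ come only from (\ref{prop}) in the fiber $\q_k$. So these hyperboloids are isolated in the spectrum, with gaps independent of $\lambda$.

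Choose points $p_i$ on the unperturbed hyperboloids with $p_1+p_2=p_3+p_4=(44,\mathbf 0)$. Let $h_i\geq0$ be smooth, positive at $p_i$, and supported close to $p_i$. Put
\[
B_i(t)=\int\tilde\varphi_i(p)\,h_i(p)\,e^{it(p^0-\omega_i(\p))}dp,\qquad \Psi_{ij}(t)=B_i(t)B_j(t)\Omega,
\]
where $\tilde\varphi_i(p)$ raises the momentum by $p$. Let $a(t)=\langle\Psi_{34}(t),\Psi_{12}(-t)\rangle$. Since $\dot B_i\Omega=0$, we have $\dot\Psi_{12}=[\dot B_1,B_2]\Omega$.

We need the Haag--Ruelle estimate, in the form due to Hepp~\cite{He}, uniformly in $\lambda$. Consider a vacuum expectation of four spatial translates of operators like $B_i(0)$, $\dot B_i(0)$, and their adjoints, the last two of which form a commutator. It is the value of $(r_+-r_-)/2\pi i$ on a test function times $e^{-i\sum\q_k\mathbf y_k}$. One of finitely many small boosts gives $y_3$ a time component of either prescribed sign and of size at least $c|\mathbf y_3|$. We use the invariance of $r_\pm$, extend the test function almost analytically in $q_3^0$, and apply Stokes' formula with the bounds of Lemma~\ref{l9}. This bounds the expectation by
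\[
C_N(1+|\mathbf y_3|)^{-N}(1+|\mathbf y|)^M
\]
for all $N$, with $M$ independent of $N$.

Each $B_i(t)$ is an integral of such translates, at time $t$, against a Klein--Gordon wave packet. This packet decreases rapidly outside $t$ times a small neighborhood of the velocity of $p_i$. The velocities of $p_1$ and $p_2$ differ, and so do those of $p_3$ and $p_4$. Hence $\|\dot\Psi_{12}(t)\|+\|\dot\Psi_{34}(t)\|\leq C_N|t|^{-N}$. The limits $\Psi_{12}^{\rm in}$ and $\Psi_{34}^{\rm out}$ therefore exist, and
\begin{equation}\label{cook}
|\langle\Psi^{\rm out}_{34},\Psi^{\rm in}_{12}\rangle-a(t)|\leq C_Nt^{-N},\qquad t\geq1 .
\end{equation}

The number $a(t)$ is the value of the distribution $\cW$ belonging to $\langle\phi_4\phi_3\phi_1\phi_2\rangle$ on
\[
h_4(q_1)\,h_3(q_2-q_1)\,h_1(q_2-q_3)\,h_2(q_3)\,e^{-it(2q_2^0-\omega-\omega')},
\]
where $\omega=\omega_1(\q_2-\q_3)+\omega_2(\q_3)$ and $\omega'=\omega_3(\q_2-\q_1)+\omega_4(\q_1)$. For $V_*$, this correlation function vanishes. By Lemma~\ref{l9},
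\begin{equation}\label{born}
|a(t)-\lambda a_1(t)|\leq C\lambda^2t^M,\qquad t\geq1,
\end{equation}
for some $M\geq1$. Here $a_1$ is computed with the unperturbed masses from the first-order term
\[
\int c_4(x-x_0)\,c_3(x-x_1)\,c_1(x_2-x)\,c_2(x_3-x)\,dx,
\]
in which $c_i$ is the covariance of $\phi_i$ for $V^{(i)}$.

The transform $\hat c_i(z,\p)$ is $Z_i/(\omega_i^2-z^2)$, with $Z_i>0$, plus a function holomorphic for $|\re z|\leq\omega_i+\delta$. It decreases rapidly in $\im z$, by Lemma~\ref{l5} and the averaging in the definition of $\phi$. The spatial Fourier transform of $c_i$ is therefore
\[
(Z_i/2\omega_i)\,e^{-\omega_i|s|}+O\bigl(e^{-(\omega_i+\delta)|s|}\bigr).
\]
Taking the jumps in $z_1$ and $z_3$ gives positive multiples of $\delta(q_1^0-\omega_4)$ and $\delta(q_3^0-\omega_2)$. It leaves, as a function of $y_2^0$, the convolution of $e^{-\omega_4s}c_3(s)$ and $e^{-\omega_2s}c_1(s)$. The two-sided Laplace transform of this convolution converges at $\re z_2=20$, and the part over $y_2^0<0$ is holomorphic for $\re z_2>20$. Near $z_2=44$, we thus need the jump of
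\[
\hat c_3(z_2-\omega_4)\,\hat c_1(z_2-\omega_2)=\frac{\varkappa(z_2,\q)}{(\omega'-z_2)(\omega-z_2)},
\]
where $\varkappa$ is holomorphic in $z_2$ and positive when $z_2=\omega=\omega'$. It follows that
\[
a_1(t)=\int\frac{\psi(\omega,\q)\,e^{it(\omega'-\omega)}-\psi(\omega',\q)\,e^{-it(\omega'-\omega)}}{\omega'-\omega}\,d\q ,
\]
where $\psi\in C_0^\infty$ is nonnegative on $\omega=\omega'$ and positive at the chosen momenta. The gradient of $\omega'-\omega$ does not vanish on its support. Hence
\[
\lim_{t\to\infty}a_1(t)=2\pi i\int\psi(\omega,\q)\,\delta(\omega'-\omega)\,d\q=:a_*\neq0 .
\]
Finally, put $t=\lambda^{-1/(2M)}$ and $N=4M$ in (\ref{cook}) and (\ref{born}). We get $\langle\Psi^{\rm out}_{34},\Psi^{\rm in}_{12}\rangle=\lambda(a_*+o(1))$ as $\lambda\to0$. This proves Statement~3 for all sufficiently small $\lambda>0$.
\end{proof}

\end{document}
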